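\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\bH}{\mathbb H}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title{Sharp small order asymptotics for fractional sublinear Dirichlet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compare the positive solution of $(-\Delta)^su=u^{p-1}$ in a bounded Lipschitz set with the positive solution of the logarithmic problem $L_\Delta u=-\mu u\ln u$, where $\mu=(2-p)/s$. For small $s$ we prove matching upper and lower pointwise bounds for the quotient of the two solutions. The bounds hold up to the boundary and uniformly in $p\in(1,2)$. They turn the $L^q$-convergence theorem of Angeles and Salda\~na into uniform convergence, give the exact rate in every $L^q$ with $1\le q\le\infty$, and settle the cases $\mu\to0$ and $\mu\to\infty$. For fixed $\mu$ the rate is $s$ if $q<\infty$. For $q=\infty$ it is $\sqrt s$ in smooth or convex sets, and it is slower at reentrant corners. We also compute the boundary layer that causes this loss.
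\end{abstract}

\section{Introduction}

Let $N\ge1$ and let $\Omega\subset\R^N$ be an open bounded Lipschitz set. For $s\in(0,1)$ and $p\in(1,2)$, let $u_{s,p}$ be the unique positive weak solution of
\begin{align}\label{frac}
(-\Delta)^su=u^{p-1}\quad\text{in }\Omega,\qquad u=0\quad\text{on }\R^N\setminus\Omega .
\end{align}
We are interested in the behavior of $u_{s,p}$ as $s\to0^+$. On test functions one has $(-\Delta)^s=\mathrm{id}+sL_\Delta+o(s)$, where $L_\Delta$ is the logarithmic Laplacian of Chen and Weth \cite{CW19}, with Fourier symbol $\ln(|\xi|^2)$. This leads to the problem
\begin{align}\label{log}
L_\Delta u=-\mu u\ln|u|\quad\text{in }\Omega,\qquad u=0\quad\text{on }\R^N\setminus\Omega .
\end{align}
Angeles and Salda\~na showed that, for each $\mu>0$, \eqref{log} has a unique nonnegative least energy solution $u^L_\mu$, which is nontrivial and bounded \cite[Theorem 1.2]{AS23}. Their main result \cite[Theorem 1.1]{AS23} states that
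\begin{align}\label{AS}
s_n\to0,\quad \frac{2-p_n}{s_n}\to\mu\in(0,\infty)\qquad\Longrightarrow\qquad u_{s_n,p_n}\to u^L_\mu\ \text{ in }L^q(\R^N)\text{ for }1\le q<\infty .
\end{align}
The proof is by compactness. It gives neither a rate nor uniform convergence, and it excludes $\mu=0$ and $\mu=\infty$. The case $\mu=0$ is explicitly left open in \cite{AS23}.

This analysis has been extended to weighted problems in \cite{AGV24}, and the superlinear case is studied in \cite{HS22}. For the limit operator, the optimal boundary decay $|\ln\dist(\cdot,\partial\Omega)|^{-1/2}$ in smooth sets is due to \cite{HLS25}, where the uniqueness of bounded positive solutions of \eqref{log} is also shown; see \cite{BRSS26,Sen26} for finer regularity. For linear problems, eigenfunctions converge uniformly under an exterior sphere condition \cite{FJW22}, and first order expansions in $s$ are known for Poisson problems in $C^2$ sets, in norms with a weight that vanishes on $\partial\Omega$ \cite{JSW20,JSW26}. To our knowledge, neither uniform convergence nor a rate has been obtained in \eqref{AS}.

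To treat all values of $p$ at once we normalize the solutions. Let $\lambda_{1,s}$ and $\lambda_1^L$ be the first Dirichlet eigenvalues of $(-\Delta)^s$ and $L_\Delta$ in $\Omega$, with positive $L^2$-normalized eigenfunctions $\varphi_s$ and $\varphi_L$. We set
\begin{align*}
v_{s,p}:=\lambda_{1,s}^{\frac1{2-p}}u_{s,p},\qquad U_\mu:=e^{\lambda_1^L/\mu}u^L_\mu\quad(\mu>0),\qquad U_0:=\exp\Big(-\int_\Omega\varphi_L^2\ln\varphi_L\Big)\varphi_L .
\end{align*}
The distance to the boundary is measured on a logarithmic scale:
\begin{align*}
d(x):=\dist(x,\partial\Omega),\qquad t(x):=\ln\frac{\diam\Omega}{d(x)}\ge\ln2\qquad\text{for }x\in\Omega .
\end{align*}
Our main result is the following two-sided estimate.

\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^N$ be an open bounded Lipschitz set. There are $s_0,c,C>0$, depending only on $\Omega$, such that for all $s\in(0,s_0]$ and all $p\in(1,2)$, with $\mu:=\frac{2-p}{s}$,
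\begin{align}\label{main}
-C\,\frac{s\,t^2}{t+\mu}\ \le\ \ln\frac{v_{s,p}}{U_\mu}\ \le\ \frac{Cs}{1+\mu}-c\,\frac{s\,t^2}{t+\mu}\qquad\text{in }\Omega .
\end{align}
\end{theorem}

The two bounds in \eqref{main} have the same sign and the same order in a fixed neighborhood of $\partial\Omega$. They therefore determine the exact order of the error in every Lebesgue norm $|\cdot|_q$. For $x\in\R^N$ and $\tau\ge0$, let $\theta(x,\tau)$ be the fraction of the sphere with center $x$ and radius $e^{-\tau}\diam\Omega$ that lies outside $\Omega$. We write $f\asymp g$ if $cg\le f\le Cg$.

\begin{theorem}\label{thm:rates}
In the setting of Theorem \ref{thm:main}, and with constants depending only on $\Omega$ and $q$,
\begin{align}
|v_{s,p}-U_\mu|_q&\asymp\frac{s}{1+\mu}\qquad\text{for }1\le q<\infty,\label{rateq}\\
|v_{s,p}-U_\mu|_\infty&\asymp\omega(s,p):=\max_{z\in\partial\Omega}\ \exp\Big(-\int_0^{1/s}\frac{\theta(z,\tau)}{\tau+1+\mu}\,d\tau\Big).\label{rateinf}
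\end{align}
Moreover:
\begin{itemize}
\item[(i)] $c(s+2-p)^{1/2}\le\omega(s,p)\le C(s+2-p)^{\vt}$ for some $\vt=\vt(\Omega)>0$;
\item[(ii)] $\omega(s,p)\asymp(s+2-p)^{1/2}$ if $\Omega$ is convex or of class $C^{1,\alpha}$ for some $\alpha>0$;
\item[(iii)] $\omega(s,p)\asymp(s+2-p)^{1-\frac{\Theta}{2\pi}}$ if $\Omega\subset\R^2$ is a polygon with largest interior angle $\Theta\in(\pi,2\pi)$.
\end{itemize}
If $\mu\ge\mu_0>0$, then \eqref{main}, \eqref{rateq}, and \eqref{rateinf} also hold with $u_{s,p}$ and $u^L_\mu$ in place of $v_{s,p}$ and $U_\mu$, where $s_0$ and the constants now depend also on $\mu_0$.
\end{theorem}

For example, in a ball and for fixed $\mu>0$, the error $u_{s,2-\mu s}-u_\mu^L$ is exactly of order $s$ in $L^q$ for $q<\infty$ and exactly of order $\sqrt s$ in $L^\infty$. By (iii), no exponent $\vt>0$ works for all Lipschitz sets. For sequences we obtain a classification that includes both endpoints.

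\begin{corollary}\label{cor}
Let $s_n\to0^+$ and $p_n\in(1,2)$ satisfy $\mu_n:=\frac{2-p_n}{s_n}\to\mu\in[0,\infty]$, and let $u_n:=u_{s_n,p_n}$.
\begin{itemize}
\item[(i)] If $0<\mu<\infty$, then $u_n\to u_\mu^L$ uniformly in $\R^N$.
\item[(ii)] If $\mu=\infty$, then $|u_n-1|\le Ct^2/\mu_n$ in $\Omega$ for large $n$. In particular, $u_n\to1$ locally uniformly in $\Omega$ and in $L^q(\Omega)$ for $q<\infty$.
\item[(iii)] If $\mu=0$, then $\lambda_{1,s_n}^{1/(2-p_n)}u_n\to U_0$ uniformly in $\R^N$. If $\lambda_1^L>0$, then $u_n\to0$ uniformly. If $\lambda_1^L<0$, then $u_n\to\infty$ locally uniformly in $\Omega$. If $\lambda_1^L=0$ and $s_n^2/(2-p_n)\to k\in[0,\infty]$, then
\begin{align*}
u_n\to e^{-k\Sigma/2}\,U_0\quad\text{uniformly in }\R^N,\qquad\text{where }\Sigma:=\int_{\R^N\setminus\Omega}|L_\Delta\varphi_L|^2\in(0,\infty).
\end{align*}
\end{itemize}
\end{corollary}

Thus the logarithmic Laplacian still determines the profile when $\mu=0$. The second order expansion anticipated in \cite{AS23} affects only the amplitude.

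The gap between \eqref{rateq} and \eqref{rateinf} comes from an exponentially thin boundary layer, in which $t$ is of order $1/s$. Our last result gives its shape.

\begin{theorem}\label{thm:layer}
Let $\Omega\subset\R^N$ be an open bounded Lipschitz set and let
\begin{align*}
\Phi_s(x):=\int_0^{t(x)}\theta(x,\tau)\Big(\frac{2s}{1-e^{-2s\tau}}-\frac1\tau\Big)d\tau .
\end{align*}
If $s\to0^+$ and $p\to2^-$, with no restriction on $\mu=\frac{2-p}s$, then
\begin{align*}
\sup_\Omega\Big|\frac{v_{s,p}}{U_\mu}-e^{-\Phi_s}\Big|\to0 .
\end{align*}
If $\Omega$ is of class $C^1$, then $e^{-\Phi_s}$ can be replaced by $\big(\frac{2st}{e^{2st}-1}\big)^{1/2}$.
\end{theorem}

The last profile is the quotient of the values of $\mathfrak a(1/d)^{-1/2}$ for the symbols $\mathfrak a(\xi)=(|\xi|^{2s}-1)/s$ and $\mathfrak a(\xi)=\ln(|\xi|^2)$, when $\diam\Omega=1$. This agrees with the boundary decay known for subordinate Brownian motions \cite{KM14}.

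Our proofs use comparison instead of compactness. We insert $U_\mu$ into the fractional equation and write the error as an integral over the scales $e^{-\tau}$, see \eqref{key}. The main point is that the integrand is bounded below by $c\min\{\tau,t-\tau\}-C$, uniformly in $\mu$. Hence the error has a sign near $\partial\Omega$, and $U_\mu\exp(-as\,t^2/(t+\mu))$ is almost a supersolution for small $a>0$ and almost a subsolution for large $a$. As $\mu\to0$ the comparison principle degenerates, and we use a quantitative form of it. We borrow the test functions of Brezis and Kamin \cite{BK92}, the splitting of the kernel from \cite{FJW22}, and the idea from \cite{FJ15} of producing a subsolution by adding mass in the interior. The normalization $\int U_0^2\ln U_0=0$ is familiar from the limit $p\to2$ in the local Lane--Emden problem \cite{BBGV08}.

Section \ref{sec:not} sets up the notation, and Section \ref{sec:aux} collects comparison principles and geometric estimates. In Section \ref{sec:log} we study $U_\mu$ uniformly in $\mu$. Theorems \ref{thm:main} and \ref{thm:rates} and Corollary \ref{cor} are proved in Section \ref{sec:conv}, and Theorem \ref{thm:layer} in Section \ref{sec:layer}.

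\section{Notation}\label{sec:not}

A dilation of $\Omega$ by a factor $r$ multiplies $\lambda_{1,s}$ by $r^{-2s}$ and adds $-2\ln r$ to $\lambda_1^L$. The functions $v_{s,p}$, $U_\mu$, $t$, and $\theta$ are only composed with the dilation, and $\Sigma$ does not change. We may therefore assume that
\[
\diam\Omega=1,\qquad\text{so that }d=e^{-t}.
\]
Unless stated otherwise, $0\le s\le\frac1{16}$. The constants $c,C>0$, and those implied by $O(\cdot)$ and $\asymp$, depend only on $\Omega$; in particular, they do not depend on $s$, $p$, or $\mu$. We decrease $s_0$ whenever needed. Solutions and barriers are extended by zero outside $\Omega$, and inequalities for weak solutions are understood almost everywhere. We abbreviate
\[
\eps:=2-p=\mu s,\qquad A:=1+\mu,\qquad t_s:=\min\{t,1/s\}.
\]

Let $\overline w(x,\tau)$ be the mean of $w$ over $\partial B_{e^{-\tau}}(x)$, let $k_s(z):=|\mathbb S^{N-1}|^{-1}|z|^{-N-2s}\chi_{B_1}(z)$, and let
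\begin{align*}
K_sw(x)&:=\int_{\R^N}(w(x)-w(y))k_s(x-y)\,dy=\int_0^\infty\big(w(x)-\overline w(x,\tau)\big)e^{2s\tau}\,d\tau,\\
\cE_s(w,\phi)&:=\frac12\iint(w(x)-w(y))(\phi(x)-\phi(y))k_s(x-y)\,dx\,dy .
\end{align*}
The space $\bH_s$ consists of all $w\in L^2(\R^N)$ that vanish outside $\Omega$ and satisfy $\cE_s(w,w)<\infty$. It is the energy space of \eqref{frac} for $s>0$ and of \eqref{log} for $s=0$. For functions that vanish outside $\Omega$, the integral representations of the two operators (see \cite[Theorem 1.1]{CW19}) read, in $\Omega$,
\begin{align*}
(-\Delta)^s=\gamma_s(\mathrm{id}+2sK_s),\qquad L_\Delta=2K_0+\rho_N,\qquad\gamma_s:=\frac{4^s\,\Gamma(\frac N2+s)}{\Gamma(\frac N2)\Gamma(1-s)},\quad\rho_N:=\frac{d\gamma_s}{ds}\Big|_{s=0}.
\end{align*}
We use the following known facts. Problem \eqref{frac} has a unique positive solution in $\bH_s$ \cite[Section 6]{BFMST18}. The Dirichlet spectrum of $K_s$ is discrete, and its first eigenvalue $\nu_s\ge0$ is simple with a positive eigenfunction; for $s=0$ see \cite[Theorem 1.4]{CW19}. Connectedness plays no role here, because $k_s(x-y)\ge|\mathbb S^{N-1}|^{-1}$ on $\Omega\times\Omega$.

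Since $\lambda_{1,s}=\gamma_s(1+2s\nu_s)$ and $\lambda_1^L=2\nu_0+\rho_N$, the functions $v:=v_{s,p}$ and $U:=U_\mu$ are weak solutions in $\Omega$ of
\begin{align}
v+2sK_sv&=(1+2s\nu_s)v^{1-\eps},\label{eqv}\\
K_0U&=HU,\qquad\text{where }H:=\nu_0-\tfrac\mu2\ln U.\label{eqU}
\end{align}
Testing with $\varphi_s$ and $\varphi_L$, respectively, we get
\begin{align}\label{orth}
\int_\Omega\varphi_s(v-v^{1-\eps})=0,\qquad\int_\Omega\varphi_LU\ln U=0 .
\end{align}
By the definition of $U_0$, equation \eqref{eqU} and the second identity in \eqref{orth} also hold for $\mu=0$.

\section{Auxiliary lemmas}\label{sec:aux}

\subsection{Comparison and boundedness}

Let $X_s$ be the set of bounded $w\in\bH_s$ for which there is $K_sw\in L^2(\Omega)$ with $\cE_s(w,\phi)=\int_\Omega\phi K_sw$ for all $\phi\in\bH_s$. We call $w$ \emph{regular} if it vanishes outside $\Omega$, is locally Lipschitz in $\Omega$, and $|w|+d|\nabla w|$ is bounded. In that case
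\begin{align}\label{abs}
\int_{\R^N}|w(x)-w(y)|k_s(x-y)\,dy\le C_w\,t(x)e^{2st(x)}\qquad\text{for }x\in\Omega,\ 0\le s\le\tfrac15 .
\end{align}
As $d^{-1/2}\in L^1(\Omega)$, regular functions belong to $\bH_{1/5}$. By Fubini's theorem they also belong to $X_s$ for $s\le\frac1{16}$, and their weak and pointwise images under $K_s$ agree.

\begin{lemma}\label{lem:kato}
Let $u,w\in X_s$ be nonnegative and let $E:=\{u>w\}$. Then
\begin{align}\label{kato}
\int_E(wK_su-uK_sw)\ge\frac1{|\mathbb S^{N-1}|}\int_Eu\int_\Omega(w-u)_+ .
\end{align}
In particular:
\begin{itemize}
\item[(a)] if $u,w>0$ in $\Omega$ and $K_su/u<K_sw/w$ in $E$, then $u\le w$;
\item[(b)] if $w\not\equiv0$ and $K_sw=0$ in $\Omega\cap\{w=0\}$, then $w>0$ in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $z:=u-w$ and $\phi:=\min\{z_+/\delta,1\}$ for $\delta>0$. Then $u\phi,w\phi\in\bH_s$. Writing $u_x$ for $u(x)$, we have
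\begin{align*}
\int_\Omega\phi(wK_su-uK_sw)=\cE_s(u,w\phi)-\cE_s(w,u\phi)=\iint_{\{z_x>z_y\}}(\phi_x-\phi_y)(u_xw_y-u_yw_x)k_s(x-y).
\end{align*}
If $z_x\le0$, the integrand vanishes. If $z_y\le0<z_x$, it is at least $\phi_xu_x(w_y-u_y)k_s\ge0$. If $0<z_y<z_x$, then $u_xw_y-u_yw_x=z_xw_y-z_yw_x\ge z_y(w_y-w_x)$, so the integrand is at least $-\chi_{\{0<z_y<\delta\}}|z_x-z_y||w_x-w_y|k_s$. The integral of this last function tends to zero as $\delta\to0$, by dominated convergence. This proves \eqref{kato}, and (a) follows.

For (b), take $u=\delta\chi_\Omega$ in \eqref{kato}, divide by $\delta$, and let $\delta\to0$. We obtain $0\ge|\Omega\cap\{w=0\}|\,|w|_1$.
\end{proof}

\begin{lemma}\label{lem:sup}
Let $a,b\ge0$ and let $w\in\bH_s$ be nonnegative with $K_sw\le aw+b$ weakly in $\Omega$. Then $|w|_\infty\le b+C_a|w|_1$, where $C_a$ depends only on $a$ and $N$.
\end{lemma}

\begin{proof}
Let $K'$ be the operator with kernel $k_s\chi_{B_r}$, where $r=e^{-a-1}$. The rest of $k_s$ is bounded by some $C_a$ and has integral at least $a+1$. Hence $K'w+w\le M:=b+C_a|w|_1$. Testing with $(w-M)_+$ gives the claim.
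\end{proof}

In particular, $v,\varphi_s\in X_s$ and $U\in X_0$. By Lemma \ref{lem:kato}(b), $U>0$ in $\Omega$.

\subsection{Geometric estimates}

Set $t:=\infty$ on $\partial\Omega$. Since $\Omega$ is Lipschitz, there are $\vt\in(0,\frac12)$ and $\tau_0\ge1$ with the following properties for all $x\in\overline\Omega$.
\begin{itemize}
\item[(G1)] For $\tau\ge\tau_0$, the points $y\in\Omega$ with $d(y)\ge\vt e^{-\tau}$ fill at least the fraction $\vt$ of $\partial B_{e^{-\tau}}(x)$. One of them, denoted $x_\tau$, can be chosen continuously in $\tau$. We put $x_\tau:=x_{\tau_0}$ for $\tau<\tau_0$.
\item[(G2)] $\theta(x,\tau)\ge\vt$ for $\tau_0\le\tau\le t(x)-\tau_0$.
\item[(G3)] $\int_{\Omega\cap B_r(x)}d^{-1/2}\le Cr^{N-1/2}$ for $0<r\le1$.
\end{itemize}
Property (G1) comes from an interior cone with vertex $x$, with $x_\tau$ on its axis. Property (G2) comes from an exterior cone at a boundary point nearest to $x$, and (G3) follows by integration in a Lipschitz chart.

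When $x\in\Omega$ is fixed, we write $t=t(x)$ and omit $x$ from $\theta(x,\tau)$, $\overline w(x,\tau)$, and similar expressions. For $y\in\Omega$ and $\tau\ge0$ let
\begin{align*}
j=j(y,\tau):=1+(t(y)-\tau)_+,\qquad\kappa(\tau):=1+\big(\text{mean of }\chi_\Omega e^{j(\cdot,\tau)/2}\text{ over }\partial B_{e^{-\tau}}(x)\big).
\end{align*}
By (G3), $\int_\tau^{\tau+1}\kappa\le C$ for all $\tau\ge0$. Thus $\int_0^tf\kappa\le C\int_0^tf$ whenever $f>0$ varies by a bounded factor on intervals of length one. We use this without further mention. For instance, splitting the integrals at $t/2$, we find for $s>0$ that
\begin{align}\label{Z}
\int_0^tZ\kappa\,d\tau\le Ct_s,\qquad\int_0^t(1+t-\tau)Z\,d\tau\le Ct_s^2,\qquad Z(\tau):=\Big(\frac{1+t}{1+\tau}\Big)^{1-\vt}e^{-\vt s(t-\tau)} .
\end{align}

\begin{lemma}\label{lem:lip}
Let $x\in\R^N$, $\tau\ge0$, and let $g\in C^1([0,\tau])$ be positive with $|g'|\le g$. Let $f$ be measurable. Assume for $0\le\sigma\le\tau$ that $|f|\le M(\sigma)$ in $\overline B_{3e^{-\sigma}}(x)$ and that $g(\sigma)M(\sigma)\le(1+\tau-\sigma)g(\tau)M(\tau)$. Then $y\mapsto\int_0^\tau\overline f(y,\sigma)g(\sigma)\,d\sigma$ is Lipschitz in $B_{2e^{-\tau}}(x)$ with constant $Ce^\tau g(\tau)M(\tau)$.
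\end{lemma}

\begin{proof}
The function is $f*G$, where $G(z)=k_0(z)g(-\ln|z|)\chi_{\{|z|>e^{-\tau}\}}$ has bounded variation. In the variable $\sigma=-\ln|z|$, the measure $|DG|$ has density at most $(N+1)e^\sigma g(\sigma)$ and two atoms, of masses $g(0)$ and $e^\tau g(\tau)$. Hence, in $B_{2e^{-\tau}}(x)$,
\[
|\nabla(f*G)|\le g(0)M(0)+e^\tau g(\tau)M(\tau)+C\int_0^\tau e^\sigma gM\,d\sigma\le Ce^\tau g(\tau)M(\tau).\qedhere
\]
\end{proof}

For $a\ge1$ we define
\begin{align*}
m_a(x,\tau):=\exp\Big(-\int_0^\tau\frac{\theta(x,\sigma)}{\sigma+a}\,d\sigma\Big)\quad(x\in\R^N),\qquad V_a(x):=m_a(x,t(x))\quad(x\in\Omega).
\end{align*}
Note that $m_a(x,\tau)=V_a(x)$ if $x\in\Omega$ and $\tau\ge t(x)$, and that $|\ln V_a-\ln V_{a'}|\le|\ln(a/a')|$.

\begin{lemma}\label{lem:V}
The following estimates hold with constants independent of $a\ge1$.
\begin{itemize}
\item[(a)] For $x\in\overline\Omega$ and $0\le\sigma\le\tau$,
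\[
1\le\frac{m_a(x,\sigma)}{m_a(x,\tau)}\le\min\Big\{\frac{\tau+a}{\sigma+a},\ C\Big(\frac{1+\tau}{1+\sigma}\Big)^{1-\vt}\Big\}.
\]
If $\tau\le t(x)$, then $m_a(x,\tau)\le C\big(\frac a{\tau+a}\big)^\vt$.
\item[(b)] For $x\in\overline\Omega$, $y\in\Omega$, and $\tau\ge0$ with $|y-x|\le3e^{-\tau}$,
\[
\frac cj\le\frac{V_a(y)}{m_a(x,\tau)}\le C,\qquad\Big|\frac{V_a(y)}{m_a(x,\tau)}-1\Big|\le\frac{Cj}{\tau+a}.
\]
\item[(c)] $V_a$ is regular and $|K_0V_a+aV_a-a|\le C$ in $\Omega$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from $0\le\theta\le1$, (G1), and (G2). We apply Lemma \ref{lem:lip} with $f=\chi_{\R^N\setminus\Omega}$, $M=1$, and $g(\sigma)=1/(\sigma+a)$. It shows that $\ln m_a(\cdot,\tau)$ is Lipschitz in $\R^N$ with constant $Ce^\tau/(\tau+a)$. Since $1\le m_a(y,\tau)/V_a(y)\le1+\frac{j-1}{\tau+a}$, we obtain (b). The choice $\tau=t(x)+1$ shows that $V_a$ is regular.

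Fix $x\in\Omega$. By (b), $\overline{V_a}=(1-\theta)m_a+O(m_a\kappa/(\tau+a))$ for $\tau\le t$. By (a), the integral of the error term over $(0,t)$ is bounded. Moreover, $((\tau+a)m_a)'=(1-\theta)m_a$. The scales $\tau>t$ contribute $O(1)$ to $K_0V_a(x)$, and so
\[
K_0V_a(x)=tV_a(x)-\big((t+a)V_a(x)-a\big)+O(1).\qedhere
\]
\end{proof}

\section{The logarithmic sublinear problem}\label{sec:log}

In this section $\mu\ge0$ is arbitrary. From now on we write $m:=m_A$, $V:=V_A$, and
\[
P(x,\tau):=\int_0^\tau\overline U(x,\sigma)\,d\sigma .
\]

\subsection{Uniform bounds}

\begin{proposition}\label{prop:U}
In $\Omega$ we have $U\asymp V$ and $0\le H\le\min\{t+C,\ CA\ln(2+t/A)\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: size of $U$.} If $\mu>0$, then Lemma \ref{lem:kato}(a) with $u=U$ and $w=e^{2\nu_0/\mu}\chi_\Omega$ gives $U\le e^{2\nu_0/\mu}$. Hence $H\ge0$ for all $\mu\ge0$, and $U\le C$ for $\mu\ge1$.

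Let $\mu\le1$. Then $K_0U\le\nu_0U+\frac12$, so $|U|_\infty\le\frac12+C|U|_1$ by Lemma \ref{lem:sup}. By \eqref{orth} we have $|U|_\infty\ge1$, and thus $|U|_1\ge c$. From \eqref{orth} and $\xi\le\xi\ln\xi+1$ we also get $\int\varphi_LU\le C$. Hence $|U|_1\le C/\delta+|\Omega\cap\{\varphi_L<\delta\}|\,|U|_\infty$ for every $\delta>0$. Fixing $\delta$ small, we conclude that $U\le C$.

\emph{Step 2: upper bound.} By Lemma \ref{lem:V}(c), we can fix $a=CA\ge A$ so that $\frac a2\le K_0V_a+aV_a\le2a$. Then $V_a\asymp V$. By Step 1, $K_0U+aU\le CA$. Testing with $(U-C'V_a)_+$ for a large constant $C'$, we find $U\le C'V_a$.

\emph{Step 3: lower bound.} For $b\in(0,1]$ let $\eta_b:=d^b\chi_\Omega$. If $|y-x|=e^{-\tau}<d(x)$, then $\eta_b(y)\ge(1-e^{t-\tau})\eta_b(x)$. Together with (G1), this gives
\begin{align}\label{eta}
K_0\eta_b\le(t+1)\eta_b-\vt^2\int_{\tau_0}^{\max\{t,\tau_0\}}e^{-b\tau}\,d\tau .
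\end{align}
For $b=1/A$ and a large constant $L$, the right side is at most $-cA$ where $t\ge LA$. We can therefore fix a constant $C_1\ge1$ such that $W:=V_a+C_1\eta_{1/A}$ satisfies $K_0W\le0$ there. Where $t\le LA$, we have $K_0W\le CA$ and $W\ge e^{-L}$. Thus
\[
K_0W\le CAW\qquad\text{and}\qquad cV\le W\le C\qquad\text{in }\Omega .
\]
Let $u:=\delta W$ with a small constant $\delta>0$, and let $E:=\{u>U\}$. If $\mu\ge1$, then $K_0u/u\le CA\le-\frac\mu2\ln u<H$ in $E$, so $u\le U$. If $\mu\le1$, then $UK_0u-uK_0U\le CuU\le C\delta u$ in $E$, and \eqref{kato} yields
\[
C\delta\int_Eu\ge c\,(|U|_1-C\delta)\int_Eu .
\]
Since $|U|_1\ge c$, the set $E$ is null for small $\delta$. In both cases $U\ge cV$.

\emph{Step 4: bounds for $H$.} From $U\ge cV\ge cA/(A+t)$ we get $H\le CA\ln(2+t/A)$. For $\mu\le2$ this implies $H\le t+C$. For $\mu\ge2$, let $u:=e^{-2/\mu}\eta_{2/\mu}$. By \eqref{eta}, $K_0u/u\le t+1=-\frac\mu2\ln u$. Lemma \ref{lem:kato}(a) gives $U\ge u$, that is, $H\le\nu_0+t+1$.
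\end{proof}

By Proposition \ref{prop:U} and Lemma \ref{lem:V}(b), for $x\in\overline\Omega$ and $\tau\ge0$,
\begin{align}\label{Um}
\frac cj\,m(x,\tau)\le U(y)\le Cm(x,\tau)\quad\text{if }y\in\Omega,\ |y-x|\le3e^{-\tau};\qquad U(x_\tau)\asymp m(x,\tau).
\end{align}
Lemma \ref{lem:lip} with $g=1$ now gives
\begin{align}\label{Plip}
|\nabla P(\cdot,\tau)|\le Ce^\tau m(x,\tau)\qquad\text{in }B_{2e^{-\tau}}(x).
\end{align}

\begin{lemma}\label{lem:grad}
The function $U$ is regular and $|\nabla U|\le CU/d$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix a small $h\in\R^N\setminus\{0\}$ and let $z:=U(\cdot+h)-U$. Let $S$ be the essential supremum of $d|z|/V$ over $\Omega\cap\{d\ge2|h|\}$. By Lemma \ref{lem:V}(b), $V\asymp V(x)$ in $B_{d(x)/2}(x)$. Hence $|z|\le CV$ where $d\ge2|h|$, and $S<\infty$. It suffices to show that $S\le C|h|$.

Let $\delta\in(0,\frac18)$ be chosen below; until then, constants do not depend on $\delta$. Where $2|h|\le d\le|h|/\delta$, we have $d|z|/V\le C|h|/\delta$. Now let $x\in\Omega$ satisfy $r:=\delta d(x)\ge|h|$. Put $\tau:=-\ln r$, and let $K'$ be the operator with kernel $k_0\chi_{B_r}$. With $F(\xi):=\nu_0\xi-\frac\mu2\xi\ln\xi$, equation \eqref{eqU} reads $K'U+\tau U-F(U)=P(\cdot,\tau)$. Therefore, weakly in $B_r(x)$,
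\[
K'z+gz=P(\cdot+h,\tau)-P(\cdot,\tau),\qquad g=\tau-F'(\xi),
\]
with $\xi$ between $U$ and $U(\cdot+h)$. Since $F'(\xi)\le\max\{H,H(\cdot+h)\}\le t(x)+C$, we have $g\ge g_0:=\ln\frac1\delta-C$, which is positive for small $\delta$. By \eqref{Plip}, the modulus of the right side is at most $f_0:=C|h|V(x)/r$.

Let $M:=\|z\|_{L^\infty(B_{2r}(x))}\le CSV(x)/d(x)$ and $\zeta(y):=\min\{1,(2|y-x|/r-1)_+\}$. As $|K'\zeta|\le2$, the function $\phi:=(f_0+2M)/g_0+M\zeta$ satisfies $K'\phi+g\phi\ge f_0$ in $B_r(x)$, and $\phi\ge|z|$ in $B_{2r}(x)\setminus B_r(x)$. Testing with $(\pm z-\phi)_+\chi_{B_r(x)}$ gives $|z|\le\phi$ in $B_r(x)$. Thus $d|z|/V\le C(|h|/\delta+S)/g_0$ in $B_{r/2}(x)$. Altogether,
\[
S\le C|h|/\delta+C(|h|/\delta+S)/g_0 .
\]
We conclude by fixing $\delta$ so small that $C/g_0\le\frac12$.
\end{proof}

In particular, \eqref{eqU} holds at every point of $\Omega$.

\begin{lemma}\label{lem:cont}
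The map $[0,\infty)\to L^\infty(\R^N)$, $\mu\mapsto U_\mu$, is continuous.
\end{lemma}

\begin{proof}
Let $\mu_n\to\mu\in[0,\infty)$. By Lemma \ref{lem:grad} and the bound $U\le C(A/(t+A))^\vt$, every subsequence of $(U_{\mu_n})$ has a uniformly convergent subsequence. Its limit is regular, and it is positive by Proposition \ref{prop:U}. By dominated convergence it satisfies \eqref{eqU} and the second identity in \eqref{orth}. It equals $U_\mu$, by Lemma \ref{lem:kato}(a) if $\mu>0$ and by the simplicity of $\nu_0$ if $\mu=0$.
\end{proof}

\subsection{Behavior across scales}

Fix $x\in\Omega$. The part of $K_0U(x)/U(x)$ that comes from scales finer than $e^{-\tau}$ is
\[
T(\tau)=T(x,\tau):=\int_\tau^\infty\Big(1-\frac{\overline U(x,\sigma)}{U(x)}\Big)d\sigma .
\]
We have $T(0)=H(x)$. From this and Lemma \ref{lem:grad},
\begin{align}\label{PT}
\frac{P(\tau)}{U(x)}=\tau-H(x)+T(\tau)\quad\text{for }\tau\ge0,\qquad|T(\tau)|\le Ce^{t-\tau}\quad\text{for }\tau\ge t .
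\end{align}
By (G1) and \eqref{Um}, $\overline U(\sigma)\ge cm(\sigma)$ for $\sigma\ge\tau_0$. Since $m$ is nonincreasing, this gives the first of the inequalities
\begin{align}\label{Plow}
P(\tau)\ge c(\tau-\tau_0)_+m(\tau),\qquad H(x)\le(1-c_1)t+C .
\end{align}
The second one, in which $c_1=c_1(\Omega)\in(0,1)$, follows from the first and \eqref{PT} at $\tau=t$.

\begin{lemma}\label{lem:scales}
For $x\in\Omega$ and $0\le\tau\le t$,
\begin{gather}
P(\tau)=U(x_\tau)\big(\tau-H(x_\tau)+O(1)\big),\label{sc1}\\
\overline U(\tau)=(1-\theta(\tau))U(x_\tau)+O\Big(\frac{m(\tau)\kappa(\tau)}{1+\tau}\Big),\label{sc2}\\
c\min\{\tau,t-\tau\}-C\le T(\tau)\le t-\tau+C.\label{sc3}
\end{gather}
\end{lemma}

\begin{proof}
Let $y\in\Omega$ with $|y-x|\le e^{-\tau}$. For $\sigma\ge\tau$ we have $\overline U(y,\sigma)\le Cm(y,\tau)\le CjU(y)$. With \eqref{PT} at the point $y$, this gives $|T(y,\tau)|\le Cj^2$. By \eqref{Plip}, $|P(y,\tau)-P(x,\tau)|\le Cm(\tau)\le CjU(y)$. Hence the identity in \eqref{PT}, written at $y$, becomes
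\begin{align}\label{star}
\frac{P(x,\tau)}{U(y)}+H(y)=\tau+O(j^2).
\end{align}
For $y=x_\tau$ this is \eqref{sc1}. We now subtract \eqref{star} at $x_\tau$ from \eqref{star} at $y$. Both terms on the left are nonincreasing functions of the value $U(y)$, so $P(\tau)|U(y)^{-1}-U(x_\tau)^{-1}|\le Cj^2$. By \eqref{Um} and \eqref{Plow},
\[
|U(y)-U(x_\tau)|\le\frac{Cj^2m(\tau)}{1+\tau}
\]
if $\tau\ge2\tau_0$. For $\tau\le2\tau_0$ this bound follows from \eqref{Um} alone. Averaging over the sphere gives \eqref{sc2}.

The upper bound in \eqref{sc3} follows from $\overline U\ge0$ and $|T(t)|\le C$. For the lower bound, let $\tau'$ be the first $\sigma\in[\tau,t]$ with $U(x_\sigma)\ge(1+\frac\vt2)U(x)$, and let $\tau':=t$ if there is none. For $\sigma\in[\tau,\tau')$ we have $m(\sigma)\le CU(x)$, so \eqref{sc2} gives
\[
1-\frac{\overline U(\sigma)}{U(x)}\ge\theta(\sigma)-\frac\vt2-\frac{C\kappa(\sigma)}{1+\sigma}.
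\]
Integrating and using (G2), we get
\[
T(\tau)-T(\tau')\ge\tfrac\vt2(\tau'-\tau)-C\ln(2+\tau'-\tau)\ge\tfrac\vt4(\tau'-\tau)-C .
\]
If $\tau'=t$, we are done. Otherwise $H(x)\ge H(x_{\tau'})$, and \eqref{PT}, \eqref{sc1}, and \eqref{Plow} yield
\[
T(\tau')=\Big(\frac{U(x_{\tau'})}{U(x)}-1\Big)\frac{P(\tau')}{U(x_{\tau'})}+H(x)-H(x_{\tau'})+O(1)\ge c\tau'-C\ge c\tau-C.\qedhere
\]
\end{proof}

\section{Convergence of solutions}\label{sec:conv}

From now on $s>0$. An integration by parts in $\tau$ gives, for every $\mu\ge0$,
\begin{align}\label{KsU}
\frac{K_sU}{U}=H+2s\int_0^\infty T(\tau)e^{2s\tau}\,d\tau\qquad\text{in }\Omega .
\end{align}

\subsection{The first eigenpair}

\begin{lemma}\label{lem:eig}
For $s\le s_0$ we have $0\le\nu_s-\nu_0\le Cs$, $|\varphi_s-\varphi_L|_2\le Cs$, and $\varphi_s\le C$. Moreover, $0<\Sigma<\infty$ and
\begin{align}\label{second}
\ln\lambda_{1,s}=s\lambda_1^L+\tfrac12\Sigma s^2+o(s^2)\qquad\text{as }s\to0^+.
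\end{align}
\end{lemma}

\begin{proof}
By \eqref{KsU} with $\mu=0$, \eqref{PT}, and \eqref{sc3}, we have $|K_s\varphi_L-\nu_0\varphi_L|\le Cst^2e^{2st}$, and the right side is $O(s)$ in $L^2(\Omega)$. Hence $\nu_s\le\nu_0+Cs$. Since $k_s\ge k_0$, each eigenvalue of $K_s$ is at least the corresponding eigenvalue of $K_0$. Thus $\nu_s\ge\nu_0$, and the second eigenvalue of $K_s$ exceeds $\nu_s+c$. As $|(K_s-\nu_s)\varphi_L|_2\le Cs$, the component of $\varphi_L$ orthogonal to $\varphi_s$ has norm $O(s)$. Both functions are positive and normalized, so $|\varphi_s-\varphi_L|_2\le Cs$. Lemma \ref{lem:sup} gives $\varphi_s\le C$.

Testing each eigenvalue equation with the other eigenfunction, we find
\[
\frac{\lambda_{1,s}-1-s\lambda_1^L}{s^2}\int_\Omega\varphi_s\varphi_L=\int_{\R^N}\frac{|\xi|^{2s}-1-s\ln(|\xi|^2)}{s^2}\,\widehat{\varphi_L}\,\overline{\widehat{\varphi_s}}\,d\xi .
\]
The multiplier is bounded by $\ln^2(|\xi|^2)\max\{1,|\xi|^{1/8}\}$. The product of this bound with $\widehat{\varphi_L}$ lies in $L^2$, because $\widehat{\varphi_L}$ is bounded and $\varphi_L\in\bH_{1/5}$. The right side therefore tends to
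\[
\tfrac12\int_{\R^N}|L_\Delta\varphi_L|^2=\tfrac12\big((\lambda_1^L)^2+\Sigma\big)<\infty,
\]
which implies \eqref{second}. Finally, $\Sigma>0$ because $L_\Delta\varphi_L<0$ outside $\overline\Omega$.
\end{proof}

\subsection{Barriers}

For $w\in X_s$ positive in $\Omega$, we define the residual
\[
\cR(w):=1+2s\frac{K_sw}{w}-(1+2s\nu_s)w^{-\eps}.
\]
Then $\cR(v)=0$ by \eqref{eqv}, and Lemma \ref{lem:kato}(a) shows that
\begin{align}\label{comp}
\cR(w)\ge0\text{ in }\{v>w\}\ \Longrightarrow\ v\le w,\qquad\cR(w)\le0\text{ in }\{v<w\}\ \Longrightarrow\ v\ge w .
\end{align}
By Lemma \ref{lem:eig} and the definition of $H$,
\begin{align}\label{nonlin}
(1+2s\nu_s)U^{-\eps}=(1+2s\nu_s)e^{-2s\nu_0}e^{2sH}=(1+O(s^2))e^{2sH}.
\end{align}

\begin{lemma}\label{lem:res}
We have $s^2e^{2st}(ct_s^2-Ct_s)\le\cR(U)\le Cs^2e^{2st}t_s^2$ in $\Omega$.
\end{lemma}

\begin{proof}
Since $H\ge0$, Taylor's formula gives $e^{2sH}=1+2sH+4s^2\int_0^\infty(H-\tau)_+e^{2s\tau}d\tau$. By \eqref{PT}, $T-(H-\tau)_+=\min\{P/U,T\}$. Using \eqref{KsU}, \eqref{nonlin}, and $H\le t+C$, we obtain
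\begin{align}\label{key}
\cR(U)(x)=4s^2\int_0^\infty\min\Big\{\frac{P(\tau)}{U(x)},\,T(\tau)\Big\}e^{2s\tau}\,d\tau+O(s^2e^{2st}).
\end{align}
For $\tau\ge t$ the minimum is $O(e^{t-\tau})$, because $P\ge0$. For $\tau\le t$ it lies between $c\min\{\tau,t-\tau\}-C$ and $t-\tau+C$, by \eqref{Plow} and \eqref{sc3}. It remains to note that $t_s\ge\ln2$ and
\[
\int_0^te^{2s\tau}d\tau\asymp e^{2st}t_s,\qquad\int_0^t\min\{\tau,t-\tau\}e^{2s\tau}d\tau\asymp\int_0^t(t-\tau)e^{2s\tau}d\tau\asymp e^{2st}t_s^2 .\qedhere
\]
\end{proof}

Next we estimate the effect of an exponential factor. Consider positive regular functions $w$ such that, for $x,y\in\Omega$ and $0\le\tau\le t=t(x)$ with $|y-x|\le e^{-\tau}$,
\begin{align}\label{adm}
w(y)\le C(1+t-\tau)e^{2s(t-\tau)}w(x),\qquad w(y)\ge cw(x)\quad\text{if }d(y)\ge\vt e^{-\tau}.
\end{align}
By \eqref{Um} and Lemma \ref{lem:V}(a), this holds for $w=U$.

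\begin{lemma}\label{lem:pert}
Let $w$ satisfy \eqref{adm}, let $\rho\ge0$, $\psi:=t^2/(t+\rho)$, and $a\in[-1,\infty)\setminus\{0\}$. Define $I$ in $\Omega$ by
\[
\frac{K_s(we^{-as\psi})}{we^{-as\psi}}=\frac{K_sw}{w}-asI .
\]
Then $I\ge e^{2st}\big(c\frac t{t+\rho}t_s^2-Ct_s\big)$. If $w=U$ and $a\le1$, then $I\le Ce^{2st}t_s^2$. The constants do not depend on $a$ or $\rho$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$, and write $X:=\psi(x)-\psi(y)$ and $|y-x|=e^{-\tau}$. Then
\[
I(x)=\int_\Omega\frac{e^{asX}-1}{as}\,\frac{w(y)}{w(x)}\,k_s(x-y)\,dy .
\]
The integrand is nondecreasing in $a$. As a function of $t$, $\psi$ is convex, vanishes at $0$, and has derivative in $[0,1]$. Hence $|X|\le|t-t(y)|$, and $X\ge\frac t{t+\rho}(t-t(y))$ if $t(y)\le t$.

For the lower bound we may take $a=-1$. Where $X<0$, we have $t(y)>t$, and the first factor has modulus at most $|X|e^{s|X|}$. For $\tau\le t$ this is at most $Ce^{-(t-\tau)/2}e^{j/2}$. For $\tau>t$ it is at most $Ce^{t-\tau}(1-e^{t-\tau})^{-1/2}$, because $d(y)\ge(1-e^{t-\tau})d(x)$. By \eqref{adm}, the set $\{X<0\}$ contributes at least
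\[
-Ce^{2st}\int_0^t(1+t-\tau)e^{-(t-\tau)/2}\kappa\,d\tau-Ce^{2st}\ge-Ce^{2st}.
\]
This suffices if $t\le2\tau_0$, so let $t>2\tau_0$. Where $X\ge0$, the first factor is at least $\frac12\min\{X,1/s\}$. We keep only the points from (G1) with $t-t_s/2\le\tau\le t$. They satisfy $t(y)\le\tau+C$, so they contribute at least
\[
ce^{2st}\frac t{t+\rho}\int_{t-t_s/2}^t(t-\tau-C)_+\,d\tau\ge e^{2st}\Big(c\frac t{t+\rho}t_s^2-Ct_s\Big).
\]

For the upper bound we may take $a=1$, and then the first factor is at most $X_+e^{sX_+}$. If $\tau>t$, then $X\le e^{t-\tau}$ and $U(y)\le CU(x)$. If $\tau\le t$, then $d(y)\le2e^{-\tau}$, so $X\le1+t-\tau$; moreover, $U(y)/U(x)\le C(\frac{1+t}{1+\tau})^{1-\vt}$. Thus $I\le Ce^{2st}\big(1+\int_0^t(1+t-\tau)Z\,d\tau\big)$, and \eqref{Z} concludes the proof.
\end{proof}

\subsection{The pointwise estimate}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: approximate sub- and supersolutions.} Let $\psi:=t^2/(t+\mu)$ and $a>0$. With $I$ as in Lemma \ref{lem:pert},
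\[
\cR(Ue^{-as\psi})=\cR(U)-2as^2I-J,\qquad J:=(1+2s\nu_s)U^{-\eps}\big(e^{as^2\mu\psi}-1\big)\ge0 .
\]
Since $\mu<1/s$, we have $\mu\psi\le t\min\{t,\mu\}\le tt_s$. If $a\le c_1$, then \eqref{Plow} and \eqref{nonlin} give
\[
J\le Ce^{2(1-c_1)st}\,as^2tt_s\,e^{ast}\le Cas^2e^{2st}t_s^2,
\]
and so $2as^2I+J\le Cas^2e^{2st}t_s^2$. On the other hand, for every $a>0$,
\[
2as^2I+J\ge as^2e^{2st}(ct_s^2-Ct_s).
\]
Where $t\ge\mu$, this follows from Lemma \ref{lem:pert}. Where $t\le\mu$, we have $st\le1$, and we use in addition that $J\ge cas^2\mu\psi\ge cas^2t^2$.

By Lemma \ref{lem:res} we can therefore fix a small $a_+>0$ and a large $a_->0$, depending only on $\Omega$, such that the regular functions $w_\pm:=Ue^{-a_\pm s\psi}$ satisfy
\[
\pm\cR(w_\pm)\ge s^2e^{2st}(ct_s^2-Ct_s).
\]
The right side is negative only if $t_s<C/c$, and then $t=t_s$ provided $s_0$ is small. Hence $\pm\cR(w_\pm)\ge-Cs^2$ in $\Omega$. As $w_\pm\le C$, it follows that
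\begin{align}\label{shift}
\pm\cR(e^{\pm b}w_\pm)\ge-Cs^2+c\min\{\eps b,1\}\qquad\text{for all }b\ge0 .
\end{align}
By \eqref{comp}, there are least numbers $b_\pm\ge0$ such that
\[
e^{-b_-}w_-\le v\le e^{b_+}w_+,\qquad\text{and they satisfy}\quad b_\pm\le Cs/\mu .
\]
Since $\psi\ge c/(1+\mu)$, the theorem follows once we know that $b_\pm\le Cs/(1+\mu)$. This is now proved for $\mu\ge1$. In the rest of the proof $\mu\le1$, so that $\eps\le s$.

\emph{Step 2: closeness in $L^1$.} Let $y_\pm:=e^{\mp b_\pm}v$, so that $y_+\le w_+$ and $y_-\ge w_-$. We claim that, for each sign,
\begin{align}\label{L1}
b_\pm>0\quad\Longrightarrow\quad|y_\pm-w_\pm|_1\le Cs .
\end{align}
Let $0<b<b_+$ and $w:=e^bw_+$. The set $E=\{v>w\}$ has positive measure. By \eqref{shift}, in $E$ we have
\[
2s(wK_sv-vK_sw)\le-vw\,\cR(w)\le Cs^2e^bv .
\]
Now \eqref{kato} gives $\int_\Omega(w-v)_+\le Cse^b$, and we let $b\uparrow b_+$. Similarly, let $0<b<b_-$ and $u:=e^{-b}w_-$. In $\{u>v\}$ we have $2s(vK_su-uK_sv)\le uv\,\cR(u)\le Cs^2e^{-b}u$. Hence $\int_\Omega(v-u)_+\le Cse^{-b}$, and we let $b\uparrow b_-$.

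\emph{Step 3: the amplitude.} Let $G(\xi):=(\xi-\xi^{1-\eps})/\eps$. Then $G'(\xi)\le1+(\ln\xi)_+$, and $G(\xi)=\xi\ln\xi+O(\eps)$ for $\xi$ in a bounded set. Moreover, $|w_\pm-U|+|w_\pm\ln w_\pm-U\ln U|\le Cst$. By \eqref{orth}, Lemma \ref{lem:eig}, and Proposition \ref{prop:U},
\[
\int_\Omega\varphi_sG(w_\pm)=O(s),\qquad\int_\Omega\varphi_sw_\pm\ge c .
\]
The first identity in \eqref{orth} can be written as
\[
\int_\Omega\varphi_sG(y_\pm)=\frac{1-e^{\pm\eps b_\pm}}{\eps}\int_\Omega\varphi_sy_\pm .
\]
Recall that $\eps b_\pm\le Cs^2\le1$ and $\varphi_s\le C$. If $b_\pm>0$, we thus obtain from \eqref{L1} that
\[
cb_\pm\le\mp\int_\Omega\varphi_sG(y_\pm)\le Cs\pm\int_\Omega\varphi_s\big(G(w_\pm)-G(y_\pm)\big).
\]
Since $G(w_+)-G(y_+)\le C(w_+-y_+)$, we get $b_+\le Cs$. In particular $v\le C$, and so $G(y_-)-G(w_-)\le(C+b_-)(y_--w_-)$. This gives $b_-\le Cs(1+b_-)$, and hence $b_-\le Cs$ for small $s_0$.
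\end{proof}

\subsection{Rates and limiting profiles}

\begin{proof}[Proof of Theorem \ref{thm:rates}]
Let $\Psi:=st^2/(t+\mu)$, so that $cst/A\le\Psi\le\min\{st,Cst^2/A\}$. By \eqref{main}, there is a constant $t_1>\min_\Omega t$ such that
\begin{align}\label{diff}
|v-U|\le CU\min\{1,\Psi\}\quad\text{in }\Omega,\qquad U-v\ge cU\min\{1,\Psi\}\quad\text{where }t\ge t_1 .
\end{align}
Since $t^2\in L^q(\Omega)$, and since $U\ge c$ on $\{t_1\le t\le t_1+1\}$, we obtain \eqref{rateq}.

Note that $\omega=\max_{z\in\partial\Omega}m(z,1/s)$ and $sA\le2$. Let $x\in\Omega$ and let $z$ be a nearest boundary point. By \eqref{Um} and Lemma \ref{lem:V}(a),
\[
U(x)\min\{1,\Psi(x)\}\le Cm(z,t_s)\,st_s\le C\omega\,\frac{1/s+A}{t_s+A}\,st_s\le C\omega .
\]
Conversely, let $z$ attain the maximum, and let $x:=z_{1/s}$ be the point given by (G1). Then $t(x)\ge1/s\ge\max\{\mu,t_1\}$, so $\Psi(x)\ge\frac12$. Also $U(x)\ge c\omega$ by \eqref{Um}. Together with \eqref{diff}, this proves \eqref{rateinf}.

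For (i)--(iii), observe that
\[
\exp\Big(-\int_0^{1/s}\frac{d\tau}{\tau+A}\Big)=\frac{sA}{1+sA}\asymp s+2-p .
\]
The upper bound in (i) follows from Lemma \ref{lem:V}(a). For the lower bound, choose a point $z$ where a ball contained in $\Omega$ touches $\partial\Omega$; there $\theta(z,\tau)\le\frac12+Ce^{-\tau}$. In case (ii) there is $\alpha>0$ with $\theta(z,\tau)\ge\frac12-Ce^{-\alpha\tau}$ for all $z\in\partial\Omega$. In case (iii) we have $\theta(z,\tau)\ge1-\frac\Theta{2\pi}$ for all $z\in\partial\Omega$ and $\tau\ge C$, with equality at a vertex of angle $\Theta$.

Finally, \eqref{second} gives $\ln(u_{s,p}/u_\mu^L)=\ln(v/U)+O(s/\mu)$. For $\mu\ge\mu_0$, the functions $u_\mu^L$ and $U$ are comparable. Thus \eqref{main} and \eqref{diff} hold for the pair $u_{s,p}$, $u^L_\mu$, which proves the last claim.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $\mu<\infty$, then $p_n\to2$, and $v_{s_n,p_n}\to U_\mu$ uniformly by Theorem \ref{thm:rates} and Lemma \ref{lem:cont}. By \eqref{second},
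\[
u_n=\exp\Big(-\frac{\lambda_1^L+(\frac12\Sigma+o(1))s_n}{\mu_n}\Big)v_{s_n,p_n},
\]
and (i) and (iii) follow. If $\mu=\infty$, the exponent in this formula is $O(1/\mu_n)$. Moreover, $|\ln U_{\mu_n}|\le Ct/\mu_n$ because $0\le H\le t+C$. By \eqref{main} we get $|\ln u_n|\le Ct^2/\mu_n$ and $u_n\le C$, which gives (ii).
\end{proof}

\section{The boundary layer}\label{sec:layer}

Let
\[
\Lambda(\tau):=\frac{e^{2s\tau}-1}{2s},\qquad\beta(\tau):=\frac{\Lambda'(\tau)}{\Lambda(\tau)}-\frac1\tau=s+s\Big(\coth(s\tau)-\frac1{s\tau}\Big).
\]
Then $s\le\beta\le2s$, $0\le\beta'\le s^2$, and $\Phi_s(x)=\int_0^\infty\theta(x,\tau)\beta(\tau)\,d\tau$. For fixed $x\in\Omega$ put $R(\tau):=\exp(-\int_0^\tau\theta\beta)$. We apply Lemma \ref{lem:lip} with $g=\beta$, as in the proof of Lemma \ref{lem:V}. This gives $|\nabla\Phi_s|\le Cs/d$ and
\begin{align}\label{Phi}
-Cs\le\Phi_s(y)+\ln R(\tau)\le Csj\qquad\text{for }y\in\Omega,\ |y-x|\le e^{-\tau}.
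\end{align}
Consequently $w:=Ue^{-\Phi_s}$ satisfies \eqref{adm} and $|\nabla w|\le Cw/d$. By (G2), $\vt st-Cs\le\Phi_s\le2st$.

\begin{lemma}\label{lem:w}
With $H_*:=A\ln(2+t/A)$, we have $s|K_sw|/w\le Ce^{2st}(s+H_*/t)$ in $\Omega$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$. The scales $\tau>t$ contribute $O(e^{2st})$ to $K_sw(x)/w(x)$. For $\tau\le t$, \eqref{Um} and \eqref{Phi} give $\overline w=\overline UR+O(smR\kappa)$. By (G1), $R(\tau)/R(t)\le Ce^{2(1-\vt)s(t-\tau)}$, and so $m(\tau)R(\tau)e^{2s\tau}\le Cw(x)e^{2st}Z(\tau)$. By \eqref{Z} and $st_s\le1$,
\begin{align}\label{w1}
\frac{K_sw(x)}{w(x)}=\Lambda(t)-\frac1{w(x)}\int_0^t\overline UR\Lambda'\,d\tau+O(e^{2st}).
\end{align}
Let $Q:=R\Lambda/\tau$. Then $Q'=(1-\theta)\beta Q$ and $R\Lambda'=(1+\tau\beta)Q$. Since $P'=\overline U$, an integration by parts gives
\begin{align}\label{w2}
\int_0^t\overline UR\Lambda'\,d\tau=P(t)Q(t)+\int_0^t\big(\tau\overline U-(1-\theta)P\big)\beta Q\,d\tau .
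\end{align}
We have $w(x)=U(x)Q(t)t/\Lambda(t)$. By \eqref{PT} and Proposition \ref{prop:U},
\[
\frac{P(t)Q(t)}{w(x)}=\Lambda(t)\big(1+O(H_*/t)\big).
\]
By \eqref{sc1}, \eqref{sc2}, and $0\le H(x_\tau)\le CH_*$, we have $|\tau\overline U-(1-\theta)P|\le CH_*m\kappa$. Also $Q(\tau)/Q(t)\le Ce^{-\vt s(t-\tau)}$ by (G1). Hence the last integral in \eqref{w2}, divided by $w(x)$, has modulus at most
\[
C\,\frac{\Lambda(t)}t\,sH_*\int_0^tZ\kappa\,d\tau\le C\Lambda(t)\frac{H_*}t .
\]
We insert these estimates in \eqref{w1} and use $2s\Lambda(t)\le e^{2st}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:layer}]
Fix $\delta\in(0,\vt)$. By \eqref{main}, there is $C_0=C_0(\Omega)$ such that $|\ln(v/w)|\le C_0\delta$ where $st\le\delta$. Let
\[
w^\pm:=we^{\pm\delta(C_0+st)}.
\]
These functions are regular because $\delta<\vt$, and $w^-\le v\le w^+$ where $st\le\delta$.

Now consider the set $\{st\ge\delta\}$. Below, $o(1)$ refers to the limit $(s,\eps)\to(0,0)$ and is uniform on this set. There $A/t\le(s+\eps)/\delta=o(1)$, and hence $H_*/t=o(1)$. By \eqref{nonlin} and $0\le H\le CH_*$,
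\[
(1+2s\nu_s)(w^\pm)^{-\eps}=\exp\big(o(1)(1+st)\big)=1+o(1)e^{2st}.
\]
We apply Lemma \ref{lem:w}, and Lemma \ref{lem:pert} with $\rho=0$ and $a=\mp\delta$. Since $\delta\le st_s\le1$, we obtain
\[
\pm\cR(w^\pm)\ge2\delta s^2e^{2st}(ct_s^2-Ct_s)-o(1)e^{2st}\ge\big(c\delta^3-o(1)\big)e^{2st}.
\]
For small $s$ and $\eps$, \eqref{comp} therefore gives $w^-\le v\le w^+$ in all of $\Omega$, that is,
\[
\big|\ln(v/U)+\Phi_s\big|\le\delta(C_0+st).
\]
Both $e^{-\Phi_s}$ and $v/U$ are at most $Ce^{-cst}$; for the latter we use \eqref{main} and $\mu<1/s$. Hence
\[
|v/U-e^{-\Phi_s}|\le Ce^{-cst}\delta(C_0+st)\le C\delta .
\]
As $\delta$ is arbitrary, the first claim follows.

Let $\Omega$ be of class $C^1$ and let $\delta>0$. There is $C_\delta$ such that $|\theta(x,\tau)-\frac12|\le\delta$ whenever $x\in\Omega$ and $C_\delta\le\tau\le t(x)-C_\delta$. Since $\int_0^t\beta=\ln\frac{e^{2st}-1}{2st}$, we get
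\[
\Big|\Phi_s-\frac12\ln\frac{e^{2st}-1}{2st}\Big|\le2\delta st+2C_\delta s .
\]
Each of the two terms on the left is at least $cst-C$. Thus $e^{-\Phi_s}$ and $\big(\frac{2st}{e^{2st}-1}\big)^{1/2}$ differ by at most $C(\delta+C_\delta s)$ in $\Omega$, which proves the second claim.
\end{proof}

\end{document}
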